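\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sturmian words in rotor-router aggregation]
{Sturmian words in one-dimensional rotor-router aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rotor-router aggregation on $\Z$, growing by $r$ sites on the left and by $s$ sites on the right, produces a binary word $w_{r,s}$. We prove Levine's conjecture from 2002 on the pairs $(r,s)$ for which this word is Sturmian. The proof uses an exact formula for $w_{r,s}$ in terms of a Beatty sequence and finitely many Pell equations. We also determine all limits of $r/s$ along Sturmian pairs. They form a subset of $[1,9]$ of measure zero and Hausdorff dimension one. Presburger arithmetic expanded by $w_{r,s}$ is decidable for every $r$ and $s$.
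\end{abstract}
\maketitle

\section{Introduction}

Let $r,s$ be positive integers. Suppose that an interval of sites in $\Z$ is occupied and that each occupied site carries a rotor pointing left or right. A particle starts at the origin. At every step it moves one site in the direction of the rotor at its position, and that rotor is then reversed. When the particle leaves the interval on the left, $r$ sites are added on the left. When it leaves on the right, $s$ sites are added on the right. The new rotors point right, and the next particle starts. We begin with the interval $[0,s-1]$ and all rotors pointing right. Let $\ell(n)$ be the number of particles among the first $n$ that leave on the left, and let $w_{r,s}$ be the binary word whose $n$-th letter is $\ell(n+1)-\ell(n)$.

This process was studied by Levine \cite{Levine}. He proved that $\ell$ stays within bounded distance of a linear function and that $w_{2,1}$ is a Sturmian word, while $w_{5,1}$ is not. Call $(r,s)$ a \textbf{Sturmian pair} if $w_{r,s}$ is Sturmian. After computing ten million letters for all $r,s<30$, Levine made three predictions \cite[Conjecture 1]{Levine}. Degenerate pairs aside, the strip $-4\leq r-s\leq 3$ should consist of Sturmian pairs. On the diagonal $r-s=4$ the answer should depend on the parity of $r$. Only finitely many pairs with $r-s<-4$ should be Sturmian. Our main result confirms all three and lists the exceptions.

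\begin{thmA} Let $r,s$ be positive integers.
\begin{itemize}
\item[(i)] If $-4\leq r-s\leq 3$ and $rs$ is not a square, then $(r,s)$ is Sturmian.
\item[(ii)] If $r-s=4$, then $(r,s)$ is Sturmian iff $r$ is even.
\item[(iii)] If $r-s<-4$, then $(r,s)$ is Sturmian iff it is one of
\[
(1,6),\ (1,7),\ (1,8),\ (2,7),\ (3,8).
\]
\end{itemize}
\end{thmA}

When $rs$ is a square, the letters have rational frequencies and the word cannot be Sturmian. In Section 7 we check that the conjecture also holds if periodic words of rational slope are counted as Sturmian. To our knowledge $(2,1)$ was the only pair previously proved to be Sturmian.\\

Theorem A comes from an exact description of the process for all $r$ and $s$, something that was also asked for in \cite[Section 5.1]{Levine}. Set
\[
\alpha:=\frac{\sqrt s}{\sqrt r+\sqrt s},\qquad \beta:=\frac12-\frac{1-\alpha}{r},\qquad \kappa:=r-s+4+\frac4r,
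\]
and for $i,j\in\N$ set
\[
Q(i,j):=r\Big(2i+1+\frac2r\Big)^2-s(2j+1)^2.
\]
We say that $(i,j)\in\N^2$ is a \textbf{defect} if exactly one of the inequalities $Q(i,j)>0$ and $Q(i,j)\geq\kappa$ holds. So a defect is a lattice point caught between the hyperbola $Q=\kappa$ and its asymptote.

\begin{thmB} Let $n\in\N$. If $n=i+j+1$ for some defect $(i,j)$, then $\ell(n)-\lfloor n\alpha+\beta\rfloor$ is $1$ when $\kappa>0$ and $-1$ when $\kappa\leq0$. For all other $n$,
\[
\ell(n)=\lfloor n\alpha+\beta\rfloor .
\]
If $rs$ is not a square, the following are equivalent:
\begin{itemize}
\item[(i)] $w_{r,s}$ is Sturmian,
\item[(ii)] some suffix of $w_{r,s}$ is Sturmian,
\item[(iii)] there is no defect.
\end{itemize}
\end{thmB}

Condition (iii) can be checked by a finite search, see Corollary \ref{cor:test}. The conjecture says nothing about the region $r-s>4$. There the Sturmian pairs are irregularly distributed, and the next theorem explains why. Set
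\[
K:=[1,9]\setminus\bigcup_{1\leq i<j}\left(\frac{(2j+1)^2}{(2i+1)^2},\ \frac{j(j+1)}{i(i+1)}\right).
\]

\begin{thmC} Every Sturmian pair satisfies $r<9s$. A real number is the limit of $r/s$ along a sequence of distinct Sturmian pairs iff it lies in $K$. The set $K$ contains $1$ and $9$, has Lebesgue measure zero and has Hausdorff dimension one. The Sturmian pairs have density zero among all pairs.
\end{thmC}

Presburger arithmetic expanded by a Sturmian word is decidable when slope and intercept lie in a common real quadratic field. This follows from work of Hieronymi \cite{H16,H19} based on Ostrowski numeration and automata; see \cite{HMOSSS} for a version that is uniform in the slope. By Theorem C most of the words $w_{r,s}$ are not Sturmian. All of them nevertheless have this property.

\begin{thmD} For all $r,s$ the theory of $(\N,+,\ell)$ is decidable.
\end{thmD}

The proofs of Theorems A, B and C are elementary. We start from a quadratic invariant found by Levine, which he used to confine the process asymptotically between two lines and to identify the only possible slope and intercept. We use it to show that the process traces a hyperbola exactly. The lattice points between this hyperbola and its asymptote solve finitely many Pell equations. So one such point produces infinitely many, and the search for one can be confined to a fundamental domain of a unit. For Theorem C we construct pairs for which this unit is small and explicit.

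\subsection*{Notation} The set $\N$ contains $0$. We write $T_i:=i(i+1)/2$ and $D:=rs$. The dependence of $\ell,\alpha,\beta,\kappa,Q$ and $D$ on $(r,s)$ is suppressed.

\section{Rotors, words and Diophantine facts}

This section collects the known results that we need. The first one reduces the process to a map on $\Z^3$. For integers $x\leq 0\leq y$ and $x\leq z\leq y$, the triple $(x,y,z)$ denotes the state in which $[x,y+s-1]$ is occupied, the rotors in $[z,y-1]$ point left, and all other rotors point right. Our initial state is $(0,0,0)$.

\begin{fact}\cite[Proposition 2.4]{Levine}\label{fact:map} Add a particle to the state $(x,y,z)$. If $x+y\leq z$, it leaves on the right and the new state is $(x,y+s,z-y)$. Otherwise it leaves on the left and the new state is $(x-r,y,z-x+1)$.
\end{fact}

\begin{defn} A binary word $w$ is \textbf{mechanical} if there are $\alpha'\in[0,1]$ and $\beta'\in\R$ such that
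\[
w_n=\lfloor (n+1)\alpha'+\beta'\rfloor-\lfloor n\alpha'+\beta'\rfloor\quad\hbox{for all } n\in\N,
\]
or such that the same holds with ceilings in place of floors. It is \textbf{Sturmian} if in addition the slope $\alpha'$ is irrational.
\end{defn}

\noindent See \cite[Chapter 2]{Lothaire} for equivalent definitions. Only floors are used in \cite{Levine}. By Theorem B this does not change the set of Sturmian pairs. The next two facts are classical and can be found in \cite{JW} and \cite{Khinchin}.

\begin{fact}\label{fact:pell} \begin{itemize}
\item[(i)] If $D$ is not a square, $g^2-Dh^2=1$ has a solution in positive integers.
\item[(ii)] Let $t\geq3$ be an integer. The solutions of $u^2-(t^2-4)v^2=4$ in positive integers are the pairs $(u_n,v_n)$ with $n\geq1$, where $(u_0,v_0)=(2,0)$, $(u_1,v_1)=(t,1)$ and
\[
(u_{n+1},v_{n+1})=t(u_n,v_n)-(u_{n-1},v_{n-1}).
\]
\end{itemize}
\end{fact}

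\begin{fact}\label{fact:cf} Let $\theta=[a_0;a_1,a_2,\dots]$ be irrational with convergents $p_k/q_k$.
\begin{itemize}
\item[(i)] For all $k\geq 0$,
\[
\frac{1}{(a_{k+1}+2)q_k^2}<\Big|\theta-\frac{p_k}{q_k}\Big|<\frac1{q_k^2}.
\]
\item[(ii)] Every reduced fraction $p/q$ with $|\theta-p/q|<1/(2q^2)$ is a convergent.
\item[(iii)] If $k$ is odd, then $p_kq_{k+1}-p_{k+1}q_k=1$, $q_k<q_{k+1}$ and
\[
\frac{p_{k+1}}{q_{k+1}}<\theta<\frac{p_k+p_{k+1}}{q_k+q_{k+1}}<\frac{p_k}{q_k}.
\]
\end{itemize}
\end{fact}

\begin{fact}\cite{Jarnik}\label{fact:jarnik} The Hausdorff dimension of the set of irrationals in $(0,1)$ whose partial quotients are all at most $n$ tends to $1$ as $n\to\infty$.
\end{fact}

\noindent The last fact is used only for Theorem D. For the golden ratio it was first proved in \cite[Theorem B]{H16}.

\begin{fact}\cite{H19}\label{fact:dec} If $a$ is a real quadratic irrational, the theory of the structure $(\R,<,+,\Z,x\mapsto ax)$ is decidable.
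\end{fact}

\section{Comparing the process with a line}

In this section we prove Theorem B. Set
\[
E(i,j):=rT_i+i-sT_j.
\]
This is an integer. Since $(2i+1)^2=8T_i+1$, we have
\begin{equation}\label{eq:QE}
Q(i,j)=8E(i,j)+\kappa.
\end{equation}
Moreover,
\begin{equation}\label{eq:steps}
E(i+1,j)-E(i,j)=r(i+1)+1,\qquad E(i,j+1)-E(i,j)=-s(j+1).
\end{equation}

\subsection*{Counting lattice points} The first lemma is Levine's invariant \cite[Lemma 2.5]{Levine} in different coordinates.

\begin{lem}\label{lem:state} Suppose that $i$ particles have left on the left and $j$ on the right. Then the state is
\[
(x,y,z)=(-ri,\ sj,\ E(i,j)-ri+sj),
\]
and the next particle leaves on the right iff $E(i,j)\geq0$.
\end{lem}
\begin{proof} The values of $x$ and $y$ are clear from Fact \ref{fact:map}. The quantity $z-x-y$ starts at $0$. An exit on the left increases it by $r-x+1=r(i+1)+1$. An exit on the right decreases it by $y+s=s(j+1)$. So $z-x-y=E(i,j)$ by \eqref{eq:steps}.
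\end{proof}

\noindent In particular, a formula for $\ell$ determines the whole state at every time.

\begin{lem}\label{lem:count} Let $n\in\N$. Then $\ell(n+1)$ is the number of $(i,j)\in\N^2$ with $i+j=n$ and $E(i,j)<0$. It is also the least $i\leq n$ with $E(i,n-i)\geq0$.
\end{lem}
\begin{proof} Let $c_n$ be the number of these points and set $c_{-1}:=0$. By \eqref{eq:steps}, $E$ is increasing in $i$ and decreasing in $j$ on $\N^2$. So for $0\leq i\leq n$ we have $E(i,n-i)<0$ iff $i<c_n$. Since $E(n,0)\geq0$, the two descriptions agree. Monotonicity also gives
\[
c_{n-1}\leq c_n\leq c_{n-1}+1.
\]
Now suppose that $\ell(n)=c_{n-1}$, which is true for $n=0$. By Lemma \ref{lem:state} the next particle leaves on the left iff $E(c_{n-1},n-c_{n-1})<0$. This holds iff $c_n>c_{n-1}$. Hence $\ell(n+1)=c_n$.
\end{proof}

\begin{lem}\label{lem:line} Let $i,j\in\N$ and $n=i+j$. Then $Q(i,j)$ has the same sign as $i+1-(n+1)\alpha-\beta$. Consequently, the number of $(i,j)\in\N^2$ with $i+j=n$ and $Q(i,j)\leq0$ is $\lfloor(n+1)\alpha+\beta\rfloor$.
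\end{lem}
\begin{proof} The sign of $Q(i,j)$ is the sign of $\sqrt r(2i+1+2/r)-\sqrt s(2j+1)$. Dividing by $2(\sqrt r+\sqrt s)$ we obtain
\[
(1-\alpha)\Big(i+\frac12+\frac1r\Big)-\alpha\Big(n-i+\frac12\Big)=i+1-(n+1)\alpha-\beta.
\]
Note that $0\leq\beta<1/2$. For $r\geq2$ this is clear, and for $r=1$ it holds because then $\alpha\geq1/2$. So $0\leq(n+1)\alpha+\beta<n+2$, and the count follows.
\end{proof}

\begin{cor}\label{cor:formula} The formula for $\ell$ in Theorem B holds.
\end{cor}
\begin{proof} For $n=0$ it says that $\lfloor\beta\rfloor=0$. By \eqref{eq:QE}, $E<0$ is equivalent to $Q<\kappa$. Hence the two sets counted in Lemmas \ref{lem:count} and \ref{lem:line} differ exactly by the defects on the line $i+j=n$. The first set contains the second if $\kappa>0$, and is contained in it if $\kappa\leq0$. It remains to see that this line contains at most one defect. By \eqref{eq:steps}, the values of $Q$ at two of its points differ by at least $8(r+s+1)$. The values of $Q$ at two defects differ by at most $|\kappa|$, which is smaller.
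\end{proof}

\noindent Thus $\ell(n)/n$ tends to $\alpha$. If $D$ is a square, $\alpha$ is rational and $(r,s)$ is not Sturmian.

\subsection*{Moving defects by a unit} To $(i,j)\in\N^2$ we attach
\[
u:=r(2i+1)+2,\qquad v:=2j+1,\qquad \xi:=u+v\sqrt D,\qquad N:=rQ(i,j).
\]
Then
\begin{equation}\label{eq:pell}
u^2-Dv^2=N,\qquad u\equiv r+2 \pmod{2r},\qquad v\equiv1\pmod 2.
\end{equation}
Conversely, integers $u\geq r+2$ and $v\geq1$ that satisfy the two congruences come from a unique $(i,j)\in\N^2$. Whether $(i,j)$ is a defect depends only on $N$. For a defect, $N$ is one of the finitely many integers between $0$ and $r\kappa=(r+2)^2-D$.\\

\noindent For the rest of this section assume that $D$ is not a square.

\begin{defn} A number $\eta=g+h\sqrt D$ with $g,h\in\N_{>0}$ is an \textbf{admissible unit} if $g^2-Dh^2=1$, $g\equiv1\pmod{2r}$ and $h$ is even.
\end{defn}

\noindent Admissible units exist, because the unit given by Fact \ref{fact:pell}(i) has finite order modulo $2r$. Fix an admissible unit $\eta$. Multiplication of $\xi$ by $\eta^{\pm1}$ replaces $(u,v)$ by
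\[
(gu\pm Dhv,\ gv\pm hu).
\]
Since $2r$ divides $Dh$, this preserves all three conditions in \eqref{eq:pell}.

\begin{lem}\label{lem:orbits} If there is a defect, then there are infinitely many. The number of defects with $i+j\leq n$ is $O(\log n)$.
\end{lem}
\begin{proof} Multiplication by $\eta$ increases $u$ and $v$. So it takes defects to defects, and the first statement follows. Now write $\xi/\eta=u'+v'\sqrt D$. Then
\[
2u'=\frac{\xi}{\eta}+\frac{N\eta}{\xi},\qquad 2v'\sqrt D=\frac{\xi}{\eta}-\frac{N\eta}{\xi}.
\]
As $N$ is bounded on defects, we have $u'\geq r+2$ and $v'\geq1$ for all but finitely many defects. Hence there is a finite set $F$ of positive numbers such that every defect has $\xi\in\eta^kF$ for some $k\in\N$. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem B] By Corollary \ref{cor:formula}, (iii) implies (i). Clearly (i) implies (ii). Assume (ii), and set
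\[
e_n:=n\alpha+\beta-\ell(n).
\]
The Sturmian suffix has slope $\alpha$, since $\ell(n)/n\to\alpha$. So there are $n_0$ and a closed interval $J$ of length $1$ such that $e_n\in J$ for all $n\geq n_0$.

Let $S$ be the set of all $i+j+1$ with $(i,j)$ a defect. It has density zero by Lemma \ref{lem:orbits}. For $n\notin S$, the number $e_n$ is the fractional part of $n\alpha+\beta$. These fractional parts are equidistributed, as $\alpha$ is irrational. Therefore the $e_n$ with $n\geq n_0$ and $n\notin S$ are dense in $[0,1]$, and $J=[0,1]$.

The number $n\alpha+\beta=(n+1/r)\alpha+1/2-1/r$ is irrational. So its fractional part lies in $(0,1)$, and for $n\in S$ Corollary \ref{cor:formula} gives $e_n\notin[0,1]$. Hence $S$ is finite. By Lemma \ref{lem:orbits} there is no defect.
\end{proof}

\noindent Later we will need to move a defect towards the origin.

\begin{lem}\label{lem:reduce} Let $\kappa>0$ and $r\geq2$. If there is a defect, then there is one with
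\[
\sqrt N\leq\xi\leq\sqrt{N\eta}.
\]
Every defect satisfies $0<N<(r+2)^2$.
\end{lem}
\begin{proof} A defect has $0<Q<\kappa$, which gives the bounds on $N$. Multiply $\xi$ by an integer power of $\eta$ to get $u_1+v_1\sqrt D$ in the interval $[\sqrt{N/\eta},\sqrt{N\eta}]$. The conjugate $u_1-v_1\sqrt D$ lies in the same interval, because the product of the two numbers is $N$. So $u_1>0$. Since $u_1\equiv r+2\pmod{2r}$ and $2-r\leq0$, we get $u_1\geq r+2$. As $v_1$ is odd, the pair $(u_1,|v_1|)$ comes from a defect with the desired property.
\end{proof}

\begin{cor}\label{cor:test} Let $D$ be a non-square.
\begin{itemize}
\item[(i)] If $\kappa\leq0$, then $(r,s)$ is not Sturmian.
\item[(ii)] If $0<\kappa\leq8$, then $(r,s)$ is Sturmian.
\item[(iii)] If $\kappa>8$, then $(r,s)$ is Sturmian iff no defect has $\xi\leq(r+2)\sqrt\eta$.
\end{itemize}
\end{cor}
\begin{proof} We apply Theorem B. Since $Q(0,0)=\kappa$, the origin is a defect when $\kappa\leq0$. If $0<\kappa\leq8$, then $Q=8E+\kappa$ takes no value in $(0,\kappa)$, because $E$ is an integer. If $\kappa>8$, then $r\geq2$ and Lemma \ref{lem:reduce} applies.
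\end{proof}

\section{Classifying the pairs with $r-s\leq4$}

We now deduce Theorem A. Only the diagonal $r-s=4$ requires solving a Pell equation.

\begin{lem}\label{lem:strip} If $-4\leq r-s\leq3$, then $0<\kappa\leq8$.
\end{lem}
\begin{proof} Let $k:=r-s$, so that $\kappa=k+4+4/r>0$. If $k\leq0$, then $\kappa\leq8$. If $1\leq k\leq3$, then $r\geq k+1$ and $\kappa\leq k+4+4/(k+1)\leq8$.
\end{proof}

\begin{lem}\label{lem:four} Let $r-s=4$. Then $D$ is not a square, and there is a defect iff $r$ is odd.
\end{lem}
\begin{proof} We have $r\geq5$ and $D=t^2-4$ with $t:=r-2\geq3$. So $(t-1)^2<D<t^2$. Since $\kappa=8+4/r$, the defects are the points with $E=-1$, that is, with $N=4$.

Suppose $r$ is odd, and write $r=2i+5$ with $i\in\N$. Then
\begin{align*}
E(i,i+1)&=-r(i+1)+i+4T_{i+1}\\
&=-(2i+5)(i+1)+i+(2i+4)(i+1)=-1.
\end{align*}
Hence $(i,i+1)$ is a defect.

Suppose $r$ is even and there is a defect. By \eqref{eq:pell} and Fact \ref{fact:pell}(ii), it has $(u,v)=(u_n,v_n)$ for some $n$. Since $t$ is even and $t\equiv-2\pmod r$, induction gives
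\[
v_n\equiv n\pmod2,\qquad u_n\equiv2(-1)^n\pmod r.
\]
As $v$ is odd, so is $n$. Thus $u\equiv-2\pmod r$. But $u\equiv2\pmod r$ by \eqref{eq:pell}. So $r$ divides $4$, which contradicts $r\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem A] Part (i) follows from Lemma \ref{lem:strip} and Corollary \ref{cor:test}(ii). Part (ii) follows from Lemma \ref{lem:four} and Theorem B. For (iii) let $s-r\geq5$. If $(r,s)$ is Sturmian, then $D$ is not a square, and $\kappa>0$ by Corollary \ref{cor:test}(i). Hence
\[
5\leq s-r<4+\frac4r.
\]
The solutions are exactly the five listed pairs. For them $0<\kappa\leq3$ and $D\in\{6,7,8,14,24\}$. So they are Sturmian by Corollary \ref{cor:test}(ii).
\end{proof}

\section{Locating the remaining pairs}

In this section we prove Theorem C. It is easier to work with $\sqrt{r/s}$ than with $r/s$. Throughout, $X$ and $Y$ denote odd positive integers.

\begin{defn} Let $\theta\in[1,3]$. We say that $(X,Y)$ \textbf{excludes} $\theta$ if
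\[
0<\theta^2X^2-Y^2<\theta^2-1.
\]
Let $C$ be the set of all $\theta\in[1,3]$ that are excluded by no pair. Let $C_0$ be the set of reduced fractions $b/a\in C$ with $a+b$ odd. Let $L$ be the set of limits of $\sqrt{r/s}$ along sequences of distinct Sturmian pairs.
\end{defn}

\noindent Note that $(X,Y)$ excludes $\theta$ iff
\begin{equation}\label{eq:excl}
Y/X<\theta\quad\hbox{and}\quad\theta^2(X^2-1)<Y^2-1.
\end{equation}
For $\theta\in[1,3]$ this forces $3\leq X<Y$. Writing $X=2i+1$ and $Y=2j+1$, we see that $K=\{\theta^2:\theta\in C\}$. The sets $C$ and $L$ are closed. Clearly $1\in C$. Since $8$ divides $9X^2-Y^2$, also $3\in C$. Our first goal is to show that $L=C$.

\begin{lem}\label{lem:LC} Every Sturmian pair satisfies $s-8<r<9s$, and $L\subseteq C$.
\end{lem}
\begin{proof} Let $(r,s)$ be Sturmian. Then $\kappa>0$, which gives $s<r+8$. The point $(0,1)$ has $Q(0,1)=\kappa-8s<\kappa$ and is not a defect. So $\kappa\leq8s$, which gives $r<9s$.

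Now take a sequence of distinct Sturmian pairs with $\sqrt{r/s}\to\theta$. By these bounds $r,s\to\infty$ and $\theta\in[1,3]$. For fixed $X=2i+1$ and $Y=2j+1$,
\[
Q(i,j)/s\to\theta^2X^2-Y^2,\qquad \kappa/s\to\theta^2-1.
\]
If $(X,Y)$ excluded $\theta$, then $(i,j)$ would be a defect for all late terms of the sequence.
\end{proof}

\subsection*{Constructing Sturmian pairs} Each point of $C_0$ gives a line that contains infinitely many Sturmian pairs.

\begin{lem}\label{lem:family} Let $b/a\in C_0$ be reduced. Let $r,s$ be positive integers such that
\[
sb^2-ra^2=1\quad\hbox{and}\quad s\geq\max\{64,2a\}.
\]
Then $(r,s)$ is Sturmian.
\end{lem}
\begin{proof} Since $a+b$ is odd, $a<b<3a$. So $r\geq s$ and $\kappa>0$. Set
\[
\eta:=(b\sqrt s+a\sqrt r)^2=(2ra^2+1)+2ab\sqrt D.
\]
We have $(2ra^2+1)^2-D(2ab)^2=(sb^2-ra^2)^2=1$. Hence $D$ is not a square and $\eta$ is an admissible unit. Note that $\eta^{\pm1/2}=b\sqrt s\pm a\sqrt r$.

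Suppose there is a defect, and choose it as in Lemma \ref{lem:reduce}. Since $\kappa>0$, it has $E<0$. From $\sqrt N\leq\xi\leq\sqrt{N\eta}$ we get
\begin{align}
u&=\frac12\Big(\xi+\frac N\xi\Big)\leq\frac{\sqrt N}{2}\big(\eta^{1/2}+\eta^{-1/2}\big)=b\sqrt{sN},\label{eq:ubound}\\
\frac{v\sqrt D}{u}&=\frac{\xi^2-N}{\xi^2+N}\leq\frac{\eta-1}{\eta+1}=\frac{a\sqrt r}{b\sqrt s}.\label{eq:vbound}
\end{align}
Write $u=rX+2$ and $v=Y$. By \eqref{eq:vbound},
\[
aY\leq\frac{a^2(rX+2)}{bs}=\frac{(sb^2-1)X+2a^2}{bs}<bX+1.
\]
The integer $bX-aY$ is odd, so it is at least $1$. Set $G:=b^2X^2-a^2Y^2$. Then $G>bX>0$. Since $(X,Y)$ does not exclude $b/a$, we also have $G\geq b^2-a^2$. Now
\[
8E=r(X^2-1)+4(X-1)-s(Y^2-1).
\]
Multiplying by $a^2$ and substituting $ra^2=sb^2-1$, we get
\begin{equation}\label{eq:key}
8a^2E=s(G-b^2+a^2)+(X-1)(4a^2-X-1).
\end{equation}
If $X<4a^2$, both summands are non-negative. This contradicts $E<0$.

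So $X\geq4a^2$, and hence $b<3X/4$. It follows that $G-b^2+a^2>bX/4$. By \eqref{eq:ubound} and $\sqrt N<r+2\leq2r$,
\[
X<u/r<2b\sqrt s\leq bs/4.
\]
The second summand in \eqref{eq:key} is greater than $-X^2$. Therefore $8a^2E>X(bs/4-X)>0$, again a contradiction. Thus there is no defect, and Theorem B applies.
\end{proof}

\begin{cor}\label{cor:C0} $C_0\cup\{1\}\subseteq L$.
\end{cor}
\begin{proof} For coprime $a,b$ the equation $sb^2-ra^2=1$ has infinitely many solutions in positive integers, and along them $\sqrt{r/s}\to b/a$. The pairs $(s+1,s)$ are Sturmian by Theorem A, so $1\in L$.
\end{proof}

\subsection*{Approximating points of $C$} We now show that $C_0\cup\{1\}$ is dense in $C$.

\begin{lem}\label{lem:large} Let $A,B$ be positive integers with $1<B/A\leq3$. If $X\geq3A/2$, then $(X,Y)$ does not exclude $B/A$.
\end{lem}
\begin{proof} We may assume that $m:=BX-AY$ is positive. Then $1\leq m<BX$, and
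\[
B^2X^2-A^2Y^2=m(2BX-m)\geq2BX-1\geq3AB-1\geq B^2-A^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:irr} Every irrational $\theta\in C$ is a limit of elements of $C_0$.
\end{lem}
\begin{proof} Let $k$ be odd and so large that the convergent $p_k/q_k$ of $\theta$ is less than $3$. By Fact \ref{fact:cf}(iii), the vectors $(p_k,q_k)$ and $(p_k+p_{k+1},q_k+q_{k+1})$ form a basis of $\Z^2$. So one of them, say $(B,A)$, has $A+B$ odd. In both cases
\[
Bq_{k+1}-Ap_{k+1}=1,\qquad q_{k+1}>A/2,\qquad \theta<B/A\leq p_k/q_k.
\]
It suffices to show that $B/A\in C$. Let $Y/X<B/A$.

If $Y/X<\theta$, then $\theta^2(X^2-1)\geq Y^2-1$ because $\theta\in C$. The same inequality holds with the larger number $B/A$ in place of $\theta$. By \eqref{eq:excl}, $(X,Y)$ does not exclude $B/A$.

If $Y/X>\theta$, then $Y/X$ lies strictly between $p_{k+1}/q_{k+1}$ and $B/A$. Hence
\[
X=A(q_{k+1}Y-p_{k+1}X)+q_{k+1}(BX-AY)\geq A+q_{k+1}>3A/2,
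\]
and Lemma \ref{lem:large} applies.
\end{proof}

\begin{lem}\label{lem:endpoint} Let $\theta\in(1,3]$ be rational and $X\geq3$. Then $\theta^2(X^2-1)\neq Y^2-1$.
\end{lem}
\begin{proof} Suppose equality holds. Write $X=\cosh\sigma$ and $Y=\cosh\tau$ with $0<\sigma<\tau$. The number $\sinh\sigma\sinh\tau=\theta(X^2-1)$ is rational and its square is an integer. So it is an integer. Hence $\cosh(\tau-\sigma)=XY-\sinh\sigma\sinh\tau$ is an integer greater than $1$. But then
\[
\theta=\frac{\sinh\tau}{\sinh\sigma}>e^{\tau-\sigma}\geq2+\sqrt3>3.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:oddodd} Let $\theta=b/a\in C$ be reduced with $a,b$ odd and $\theta>1$. Then $\theta$ is a limit of elements of $C_0$.
\end{lem}
\begin{proof} There are positive integers $A,B$ with $bA-aB=1$ and $A$ arbitrarily large. They are coprime, $A+B$ is odd, and
\[
\theta':=\frac BA=\theta-\frac1{aA}.
\]
We show that $\theta'\in C$ once $A$ is large. We may assume that $\theta'>1$. Let $Y/X<\theta'$. If $X\geq3A/2$, use Lemma \ref{lem:large}.

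Suppose that $16a\leq X<3A/2$. The integer $bX-aY$ is positive and even. So
\[
\theta'X-Y=\frac{bX-aY}{a}-\frac{X}{aA}>\frac1{2a}.
\]
Hence $\theta'^2X^2-Y^2>X/(2a)\geq8>\theta'^2-1$.

Finally, only finitely many pairs satisfy $3\leq X<16a$ and $Y/X<\theta$. Each of them has $\theta^2(X^2-1)>Y^2-1$, by $\theta\in C$ and Lemma \ref{lem:endpoint}. For large $A$ these strict inequalities also hold for $\theta'$. So none of these pairs excludes $\theta'$.
\end{proof}

\begin{cor}\label{cor:LC} $L=C$.
\end{cor}
\begin{proof} By Lemmas \ref{lem:irr} and \ref{lem:oddodd}, $C$ is the closure of $C_0\cup\{1\}$. Since $L$ is closed, Corollary \ref{cor:C0} gives $C\subseteq L$. The other inclusion is Lemma \ref{lem:LC}.
\end{proof}

\subsection*{Measuring $C$} The next proof uses approximation by quotients of two odd numbers. The sharp result of this kind is due to Scott \cite{Scott}, but a crude constant is enough for us.

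\begin{lem}\label{lem:null} $C$ has Lebesgue measure zero.
\end{lem}
\begin{proof} Let $\theta\in C$ be irrational and let $k$ be odd. The vectors $(p_k,q_k)$, $(p_{k+1},q_{k+1})$ and their sum represent the three non-zero classes of $\Z^2$ modulo $2$. Let $(Y,X)$ be the one with two odd entries. Then $|\theta-Y/X|<2/X^2$. For the convergents this follows from Fact \ref{fact:cf}(i). For the sum, Fact \ref{fact:cf}(iii) bounds the distance by $1/(q_{k+1}X)$, and $X<2q_{k+1}$.

For large $k$ the interval
\[
\left(\frac YX,\ \sqrt{\frac{Y^2-1}{X^2-1}}\right)
\]
is non-empty, and it is disjoint from $C$ by \eqref{eq:excl}. The squares of its endpoints differ by $(Y^2-X^2)/(X^2(X^2-1))$. So its length is asymptotic to $(\theta^2-1)/(2\theta X^2)$ as $k\to\infty$. Thus $\theta$ is not a density point of $C$. By the Lebesgue density theorem, $C$ is null.
\end{proof}

\begin{lem}\label{lem:dim} $C$ has Hausdorff dimension one.
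\end{lem}
\begin{proof} Let $n\geq1$ and let $\theta=[1;n+3,a_2,a_3,\dots]$ with $a_k\leq n$ for all $k\geq2$. These numbers form a bi-Lipschitz image of the set in Fact \ref{fact:jarnik}. So it is enough to show that $\theta\in C$. We have
\[
\theta^2-1<\frac{2n+7}{(n+3)^2}<\frac2{n+2}.
\]
Suppose that $(X,Y)$ excludes $\theta$. Then $Y>X$, and so
\[
0<2X(\theta X-Y)<\theta^2X^2-Y^2<\frac{2}{n+2}.
\]
Hence $|\theta-Y/X|<1/((n+2)X^2)$. By Fact \ref{fact:cf}(ii), $Y/X$ is equal to a convergent $p_k/q_k$ with $q_k\leq X$. Here $k\geq1$, since $Y/X\neq1$. As $a_{k+1}\leq n$, this contradicts Fact \ref{fact:cf}(i).
\end{proof}

\begin{proof}[Proof of Theorem C] Squaring is bi-Lipschitz on $[1,3]$ and maps $C$ onto $K$. So all statements but the last follow from Lemma \ref{lem:LC}, Corollary \ref{cor:LC} and Lemmas \ref{lem:null} and \ref{lem:dim}.

Let $\varepsilon>0$. Since $K$ is compact and null, it is covered by finitely many open intervals of total length less than $\varepsilon$. Let $m$ be their number. The ratios $r/s$ of Sturmian pairs are bounded and all their limits lie in $K$. So for all but finitely many Sturmian pairs, $r/s$ lies in one of these intervals. For fixed $s$ at most $\varepsilon s+m$ integers $r$ have this property. Hence there are at most $\varepsilon n^2+O(n)$ Sturmian pairs with $r,s\leq n$.
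\end{proof}

\section{Defining $\ell$ in a decidable structure}

The function $\ell$ is given by a quadratic inequality. To prove Theorem D we replace this inequality by linear ones, at the cost of some quantifiers. For a non-square $D$ let
\[
\mathcal S:=(\R,<,+,\Z,x\mapsto\sqrt D\,x).
\]

\begin{lem}\label{lem:define} Let $D$ be a non-square and let $N$ be a non-zero integer. Then $\{(u,v)\in\Z^2:u^2-Dv^2=N\}$ is definable in $\mathcal S$ without parameters.
\end{lem}
\begin{proof} Let $\psi(u,v)$ be the formula saying that no $(g,h)\in\Z^2\setminus\{(0,0)\}$ satisfies
\[
|N|\cdot|g+h\sqrt D|<|u+v\sqrt D|\quad\hbox{and}\quad|g-h\sqrt D|<|u-v\sqrt D|.
\]
If $u^2-Dv^2=N$, then such a pair would have $|g^2-Dh^2|<1$. So $\psi(u,v)$ holds.

Conversely, assume $\psi(u,v)$. The points $(g+h\sqrt D,g-h\sqrt D)$ form a lattice of covolume $2\sqrt D$. The two inequalities describe a symmetric box of area $4|u^2-Dv^2|/|N|$. By Minkowski's convex body theorem,
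\[
|u^2-Dv^2|\leq2|N|\sqrt D.
\]
Fix an integer $M>|N|(2\sqrt D+1)$. We have shown that $u^2-Dv^2=N$ iff $\psi(u,v)$ holds and $u^2-Dv^2\equiv N\pmod M$. This congruence depends only on the residues of $u$ and $v$ modulo $M$. So it is definable in $(\Z,<,+)$.
\end{proof}

\begin{proof}[Proof of Theorem D] By Lemma \ref{lem:count}, $\ell$ is definable from addition and the set
\[
U:=\{(i,j)\in\N^2:E(i,j)\geq0\}.
\]
This set is the symmetric difference of $\{(i,j):u>v\sqrt D\}$ and the set of defects. Here $u$ and $v$ are affine functions of $i$ and $j$ with integer coefficients. The set of defects is defined by a finite disjunction of equations $u^2-Dv^2=N$.

If $D$ is not a square, then $N=0$ does not occur. So $U$ is definable in $\mathcal S$ by Lemma \ref{lem:define}, and Fact \ref{fact:dec} applies. If $D=d^2$ with $d\in\N$, then $(u-dv)(u+dv)=N$ has finitely many solutions for $N\neq0$, and for $N=0$ it says that $u=dv$. So $U$ is definable in Presburger arithmetic.
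\end{proof}

\section{Sharpness and open questions}

\subsection*{1} Levine's three predictions remain true if every mechanical word is counted as Sturmian. In the strip we have $0<\kappa\leq8$, so there is no defect whether or not $D$ is a square. On the diagonal $r-s=4$ the number $D$ is never a square. Now let $D$ be a square and let $w_{r,s}$ be mechanical. Its slope is rational, so it is purely periodic. Suppose a period has $a$ exits on the left and $b$ on the right. Then $a/(a+b)=\alpha$, that is, $ra^2=sb^2$. The first particle leaves on the right, and hence so does the first particle of the second period. Therefore
\[
0\leq2E(a,b)=(r+2)a-sb=a(r+2-\sqrt D).
\]
So $\kappa\geq0$. For $r-s<-4$ this leaves only the additional pairs $(1,9)$, $(2,8)$ and $(4,9)$.

\subsection*{2} For $(r,s)=(5,1)$ the points $(0,1)$, $(4,10)$, $(220,493)$ and $(1512,3382)$ have $E=-1$ and are therefore defects. They account for the crossings at $(1,1)$, $(5,10)$, $(221,493)$ and $(1513,3382)$ observed in \cite[Figure 1]{Levine}. Levine remarked that $w_{r,s}$ does not always seem to be eventually Sturmian. Theorem B shows that it is never eventually Sturmian unless it is Sturmian.

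\subsection*{3} Theorem A(iii) has no analogue on the other side of the strip. For example, $4X^2-Y^2\equiv3\pmod8$ for odd $X,Y$, and so $2\in C_0$. By Lemma \ref{lem:family}, the pair $(4s-1,s)$ is Sturmian for every $s\geq64$. Since $9\in K$, the constant $9$ in Theorem C cannot be lowered.

\subsection*{4} For $r-s\geq5$ we have a test for each pair and a description of the limiting directions, but no closed list. If $5\leq r-s\leq11$, a defect must have $E=-1$. The question is then whether the single equation $u^2-rsv^2=(r-s-4)r+4$ has a positive solution in the residue classes of \eqref{eq:pell}. We do not know whether the Sturmian pairs on such a diagonal have a density.

\subsection*{5} By Theorems A and C, the number of Sturmian pairs with $r,s\leq n$ grows at least linearly and is $o(n^2)$. Is it $n^{1+o(1)}$?

\begin{thebibliography}{9}

\bibitem{H16} P.~Hieronymi, \emph{Expansions of the ordered additive group of real numbers by two discrete subgroups}, J. Symb. Log. \textbf{81} (2016), 1007--1027.

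\bibitem{H19} P.~Hieronymi, \emph{When is scalar multiplication decidable?}, Ann. Pure Appl. Logic \textbf{170} (2019), 1162--1175.

\bibitem{HMOSSS} P.~Hieronymi, D.~Ma, R.~Oei, L.~Schaeffer, C.~Schulz and J.~Shallit, \emph{Decidability for Sturmian words}, Log. Methods Comput. Sci. \textbf{20} (2024), no.~3.

\bibitem{JW} M.~J. Jacobson, Jr. and H.~C. Williams, \emph{Solving the Pell equation}, CMS Books in Mathematics, Springer, 2009.

\bibitem{Jarnik} V.~Jarn\'{\i}k, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--1929), 91--106.

\bibitem{Khinchin} A.~Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Levine} L.~Levine, \emph{The rotor-router model}, senior thesis, Harvard University, 2002, arXiv:math/0409407.

\bibitem{Lothaire} M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.

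\bibitem{Scott} W.~T. Scott, \emph{Approximation to real irrationals by certain classes of rational fractions}, Bull. Amer. Math. Soc. \textbf{46} (1940), 124--129.

\end{thebibliography}

\end{document}
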